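\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}^d}
\newcommand{\dZ}{\mathbb{Z}^d}
\newcommand{\dT}{\mathbb{T}^d}
\newcommand{\LL}{L_2(\mathbb{R}^d)}
\newcommand{\WS}{\operatorname{WS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Nonhomogeneous Tight Wavelet Frames]{A Short Construction of
Nonhomogeneous Tight Wavelet Frames in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Han proved that every real expansive matrix admits a nonhomogeneous tight
wavelet frame with one refinable function and one wavelet, both bandlimited and
in the Schwartz class, and with $C^\infty$ filters. We give a short
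self-contained proof of this theorem. The two generators are written down as
locally finite products of sines and cosines of a single bump function. Their
smoothness, supports and filters can be read from the formula, and the frame
identities follow from Parseval's identity on a cube and a telescoping sum. No
adapted norm, square root, quotient, or characterization of wavelet frames is
needed. We also give a short proof of Han's companion theorem on the number of
generators of a nonhomogeneous orthonormal wavelet basis.
\end{abstract}

\maketitle

\section{Introduction and Motivations}

We use the notation of \cite{Han12}. Dilates and translates of a function $f$ on
$\dR$ are written as
\[
f_{U;k}(x):=|\det U|^{1/2}f(Ux-k),\qquad x\in\dR,\ k\in\dZ,
\]
where $U$ is an invertible real $d\times d$ matrix. The Fourier transform is
$\hat f(\xi):=\int_{\dR}f(x)e^{-ix\cdot\xi}\,dx$, the norm of $\LL$ is
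$\|\cdot\|_2$, and functions on $\dT$ are $2\pi\dZ$-periodic functions on $\dR$.
A matrix $M$ is \emph{expansive} if it has no eigenvalue in the closed unit
disk. An invertible matrix $M$ and finite families $\Phi,\Psi$ in $\LL$ generate
the \emph{homogeneous} and \emph{nonhomogeneous wavelet systems}
\begin{align*}
\WS(\Psi)&:=\{\psi_{M^j;k} : j\in\Z,\ k\in\dZ,\ \psi\in\Psi\},\\
\WS_J(\Phi;\Psi)&:=\{\phi_{M^J;k} : k\in\dZ,\ \phi\in\Phi\}\cup
\{\psi_{M^j;k} : j\ge J,\ k\in\dZ,\ \psi\in\Psi\},\quad J\in\Z,
\end{align*}
whose elements are counted with multiplicity.

For homogeneous systems, one generator suffices for every expansive matrix. Dai,
Larson and Speegle \cite{DLS} obtained an orthonormal basis with $\hat\psi$ the
characteristic function of a set. Tight frames with $\hat\psi$ smooth and
compactly supported were constructed by Daubechies, Grossmann and Meyer
\cite{DGM} on the line, by Han \cite{Han97} for $M=2I_d$, and by Bownik
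\cite{Bow} for general expansive matrices. Bandlimited dual pairs are
constructed in \cite{CG,Lem}.

Nonhomogeneous systems are studied in \cite{Han10,Han12,Han17}. For them the
number of generators needed depends on whether redundancy is allowed. Without
redundancy there is the following obstruction.

\begin{theorem}[{\cite[Theorem~1]{Han12}}]\label{thm:onb}
Let $M$ be an invertible $d\times d$ matrix with integer entries, and let
$\Phi=\{\phi^1,\dots,\phi^r\}$ and $\Psi=\{\psi^1,\dots,\psi^s\}$ be finite
families in $\LL$. If $\WS_J(\Phi;\Psi)$ is an orthonormal basis of $\LL$ for
some $J\in\Z$, then $s=r(|\det M|-1)$, and the column vectors
$\phi=(\phi^\ell)$ and $\psi=(\psi^n)$ satisfy
\begin{equation}\label{onb:ref}
\hat\phi(M^T\xi)=a(\xi)\hat\phi(\xi),\qquad
\hat\psi(M^T\xi)=b(\xi)\hat\phi(\xi),\qquad \text{a.e. }\xi\in\dR,
\end{equation}
for some $r\times r$ matrix $a$ and $s\times r$ matrix $b$ with entries in
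$L_2(\dT)$. When $M$ is also expansive, $\WS(\Psi)$ is an orthonormal basis of
$\LL$ as well.
\end{theorem}

The main theorem of \cite{Han12}, which is our main subject, says that tight
frames meet no such obstruction, even when $M$ is not an integer matrix.

\begin{theorem}[{\cite[Theorem~2]{Han12}}]\label{thm:main}
For every real expansive $d\times d$ matrix $M$ there are real-valued Schwartz
functions $\phi$ and $\psi$ with the following properties.
\begin{enumerate}
\item[(i)] For all $J\in\Z$ and $f\in\LL$,
\begin{equation}\label{ntf}
\|f\|_2^2=\sum_{k\in\dZ}|\la f,\phi_{M^J;k}\ra|^2
+\sum_{j=J}^\infty\sum_{k\in\dZ}|\la f,\psi_{M^j;k}\ra|^2.
\end{equation}
\item[(ii)] $\hat\phi$ and $\hat\psi$ are even and belong to $C_c^\infty(\dR)$.
\item[(iii)] $\hat\psi=0$ near the origin, so all moments of $\psi$ vanish.
\item[(iv)] For each $k\in\dZ$ there are $a_k,b_k\in C^\infty(\dT)$ such that,
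for all $\xi\in\dR$,
\begin{equation}\label{filters}
e^{-ik\cdot M^T\xi}\hat\phi(M^T\xi)=a_k(\xi)\hat\phi(\xi),\qquad
e^{-ik\cdot M^T\xi}\hat\psi(M^T\xi)=b_k(\xi)\hat\phi(\xi).
\end{equation}
\end{enumerate}
In addition, for all $f\in\LL$,
\begin{equation}\label{htf}
\|f\|_2^2=\sum_{j\in\Z}\sum_{k\in\dZ}|\la f,\psi_{M^j;k}\ra|^2.
\end{equation}
\end{theorem}

The only earlier proof of the whole of Theorem~\ref{thm:main} that we know is
the one in \cite{Han12}. (All comparisons and result numbers refer to the arXiv
version.) With $A:=M^T$, that proof first chooses $\hat\phi$, then sets
\[
\hat\psi(\xi)=\big(\hat\phi(A^{-1}\xi)^2-\hat\phi(\xi)^2\big)^{1/2},
\]
and finally obtains $b_k$ from the quotient $\hat\psi(A\xi)/\hat\phi(\xi)$. This
order creates three tasks. The radicand must be nonnegative, for which a norm
adapted to $A$ is built from the Jordan form; the same issue is discussed in
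\cite[Proposition~2.4 and Example~2.5]{CG}. The square root must be smooth,
which is delicate, since a smooth nonnegative function that is flat at its zeros
need not have a $C^2$ square root \cite{Gla}. The quotient must be smooth too.
The identity \eqref{ntf} is then deduced from a theory of dual frames in the
space of distributions \cite[Section~3 and Corollary~17]{Han12}, and \eqref{htf}
from a separate limiting argument \cite[Lemma~3 and Proposition~4]{Han12}.

We start from the filters instead. We take them to be $\sin\theta$ and
$\cos\theta$ for a bump function $\theta$, and we form the usual infinite
product \emph{before} making them periodic. A single factor of the product then
gives compact support, and none of the three tasks arises. Both frame identities
come from the same telescoping sum.

The tools are classical. Parseval's identity on a cube containing the spectrum
and the sine--cosine parametrization are the devices of \cite{DGM}. Defining
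$\hat\phi$ as an infinite product of filters is standard in multiresolution
analysis \cite{Dau,Mal}. Deriving a tight frame from the filters by telescoping
is the mechanism of the unitary extension principle of Ron and Shen \cite{RS};
see also \cite{PSWX}. Taking the supports so small that one wavelet suffices,
and cutting off a filter in order to periodize it, are as in \cite{Han12}. Our
contribution is only the observation that the nonperiodic product
\eqref{def} yields all of Theorem~\ref{thm:main} at once, for every real
expansive matrix.

Section~2 proves Theorem~\ref{thm:onb}, and Section~3 proves
Theorem~\ref{thm:main}. The two sections are independent, and neither relies on
a result from the works cited above.

\section{Nonhomogeneous and Homogeneous Orthonormal Wavelet Bases}

We count generators by the familiar double summation which shows that two
orthonormal bases have the same size, applied modulo integer translations as in
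the definition of von Neumann dimension. This replaces the polyphase matrices of
\cite{Han12}. The last step is a variant, with no density argument, of the
estimate in \cite[Section~5.3]{Dau} and \cite[Lemma~3]{Han12}.

\begin{proof}[Proof of Theorem~\ref{thm:onb}]
The unitary map $f\mapsto f_{M;0}$ carries $\WS_j(\Phi;\Psi)$ onto
$\WS_{j+1}(\Phi;\Psi)$, so all these systems are orthonormal bases. Let $V_j$ be
the orthogonal complement of
$\{\psi^n_{M^{j'};k} : j'\ge j,\ k\in\dZ,\ 1\le n\le s\}$. From
$\WS_j(\Phi;\Psi)$ and $\WS_{j-1}(\Phi;\Psi)$ we get two orthonormal bases of
$V_j$:
\begin{equation}\label{two}
\{\phi^\ell_{M^j;k}\}_{\ell,k}\qquad\text{and}\qquad
\{\phi^\ell_{M^{j-1};k}\}_{\ell,k}\cup\{\psi^n_{M^{j-1};k}\}_{n,k}.
\end{equation}

Take $j=0$ and expand $\phi^\ell_{M^{-1};0}$ and $\psi^n_{M^{-1};0}$ in the
first basis. The coefficients are square summable, and taking Fourier transforms
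gives \eqref{onb:ref}.

Take $j=1$. The first basis consists of the integer translates of the
$r|\det M|$ functions in $G:=\{\phi^\ell_{M;\gamma}\}_{\ell,\gamma}$, where
$\gamma$ runs over representatives of $\dZ/M\dZ$. The second consists of the
integer translates of the $r+s$ functions in $H:=\Phi\cup\Psi$. Since
$\la h,g(\cdot-k)\ra=\la h(\cdot+k),g\ra$, Parseval's identity for the two bases
gives
\[
r+s=\sum_{h\in H}\|h\|_2^2
=\sum_{h\in H}\sum_{g\in G}\sum_{k\in\dZ}|\la h,g(\cdot-k)\ra|^2
=\sum_{g\in G}\|g\|_2^2=r|\det M|.
\]

Finally, let $M$ be expansive. The system $\WS(\Psi)$ is orthonormal, because
each finite part of it lies in some $\WS_j(\Phi;\Psi)$. Suppose that
$f\perp\WS(\Psi)$, so that $f\in V_j$ for all $j$, and let $E$ be a bounded
measurable set. Expand $f$ in the first basis in \eqref{two}. The triangle
inequality in $L_2(E)$ and the Cauchy--Schwarz inequality give
\[
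\int_E|f|^2\le\|f\|_2^2\sum_{\ell,k}\int_E|\phi^\ell_{M^j;k}|^2
=\|f\|_2^2\int_{M^jE}w,\qquad w:=\sum_{\ell,k}|\phi^\ell(\cdot-k)|^2.
\]
The function $w$ is $\dZ$-periodic with integral $r$ over $[0,1)^d$, hence
locally integrable. The sets $M^jE$ shrink to the origin as $j\to-\infty$, so
the right-hand side tends to zero. Thus $f=0$, and $\WS(\Psi)$ is complete.
\end{proof}

\section{Nonhomogeneous Tight Framelets with a Single Wavelet Generator}

Let $M$ be a real expansive matrix, and put $A:=M^T$ and $Q:=(-\pi,\pi)^d$. The
spectral radius of $A^{-1}$ is less than one, so $\|A^{-j}\|\to0$ as
$j\to+\infty$. Since $|\xi|\le\|A^{-j}\|\,|A^j\xi|$, we have, as $j\to+\infty$,
\begin{equation}\label{expand}
A^{-j}\xi\to0\ \text{ uniformly on bounded sets},\qquad
|A^j\xi|\to\infty\ \text{ for }\xi\ne0.
\end{equation}
We need one standard identity, which goes back to \cite{DGM}.

\begin{lemma}\label{lem}
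If $\hat g\in C_c^\infty(Q)$, then for all $f\in\LL$ and $j\in\Z$,
\[
\sum_{k\in\dZ}|\la f,g_{M^j;k}\ra|^2
=\frac1{(2\pi)^d}\int_{\dR}|\hat f(\xi)|^2\,|\hat g(A^{-j}\xi)|^2\,d\xi.
\]
\end{lemma}

\begin{proof}
Let $F(\eta):=|\det A|^{j/2}\hat f(A^j\eta)\overline{\hat g(\eta)}$. This
function is square integrable and vanishes outside $Q$. Plancherel's theorem and
the substitution $\xi=A^j\eta$ give
$\la f,g_{M^j;k}\ra=(2\pi)^{-d}\int_QF(\eta)e^{ik\cdot\eta}\,d\eta$. By
Parseval's identity on $Q$, the left-hand side of the claim equals
$(2\pi)^{-d}\int_Q|F|^2$. The same substitution turns this into the right-hand
side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an even real-valued function $\theta\in C_c^\infty(\dR)$ that equals
$\pi/2$ near the origin and is supported in the open neighborhood
$A^{-1}Q\cap A^{-2}Q$ of the origin. Define
\begin{equation}\label{def}
\hat\phi(\xi):=\prod_{j=1}^\infty\sin\theta(A^{-j}\xi),\qquad
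\hat\psi(\xi):=\cos\theta(A^{-1}\xi)\prod_{j=2}^\infty\sin\theta(A^{-j}\xi).
\end{equation}
By \eqref{expand}, on any bounded set all but finitely many factors are
identically one. Hence $\hat\phi$ and $\hat\psi$ are real, even and $C^\infty$,
and $\hat\phi(0)=1$. The first sine factor of each product shows that
\[
\supp\hat\phi\subseteq A(\supp\theta)\subset Q,\qquad
\supp\hat\psi\subseteq A^2(\supp\theta)\subset Q,
\]
and the cosine factor vanishes near the origin. So $\phi$ and $\psi$ are
real-valued Schwartz functions satisfying (ii) and (iii).

Replacing $\xi$ by $A\xi$ in \eqref{def} gives
\begin{equation}\label{ref}
\hat\phi(A\xi)=\sin\theta(\xi)\,\hat\phi(\xi),\qquad
\hat\psi(A\xi)=\cos\theta(\xi)\,\hat\phi(\xi).
\end{equation}
Take $\chi\in C_c^\infty(Q)$ equal to one on $\supp\hat\phi$. The functions
\[
e^{-ik\cdot A\xi}\chi(\xi)\sin\theta(\xi)\qquad\text{and}\qquad
e^{-ik\cdot A\xi}\chi(\xi)\cos\theta(\xi)
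\]
vanish near the boundary of $Q$, so they extend periodically from $Q$ to
functions $a_k,b_k\in C^\infty(\dT)$. By \eqref{ref}, the identities
\eqref{filters} hold on $\supp\hat\phi$, and both sides of each vanish
elsewhere. This proves (iv).

Squaring and adding the two equations in \eqref{ref} at the point $A^{-j-1}\xi$
gives
\[
\hat\psi(A^{-j}\xi)^2=\hat\phi(A^{-j-1}\xi)^2-\hat\phi(A^{-j}\xi)^2,
\qquad j\in\Z.
\]
Let $\xi\ne0$. By \eqref{expand}, $\hat\phi(A^{-j}\xi)$ tends to $1$ as
$j\to+\infty$ and to $0$ as $j\to-\infty$. Summing over $j\ge J$ and over
$j\in\Z$, we obtain
\begin{equation}\label{unity}
\hat\phi(A^{-J}\xi)^2+\sum_{j=J}^\infty\hat\psi(A^{-j}\xi)^2=1,\qquad
\sum_{j\in\Z}\hat\psi(A^{-j}\xi)^2=1.
\end{equation}
Multiply by $(2\pi)^{-d}|\hat f(\xi)|^2$ and integrate term by term, all terms
being nonnegative. By Lemma~\ref{lem} and Plancherel's theorem, the two
identities become \eqref{ntf} and \eqref{htf}.
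\end{proof}

We close by noting that the directional splitting of \cite{Han97,Han12} applies
to these generators. For each $j$, take finitely many $C^\infty$ functions
$\beta_{j,\ell}$ on the unit sphere with $\sum_\ell|\beta_{j,\ell}|^2=1$, and
set $\widehat{\psi^{j,\ell}}(\xi):=\hat\psi(\xi)\beta_{j,\ell}(\xi/|\xi|)$. By
(iii) these functions lie in $C_c^\infty(Q)$, so Lemma~\ref{lem} gives
\[
\sum_\ell\sum_{k\in\dZ}|\la f,\psi^{j,\ell}_{M^j;k}\ra|^2
=\sum_{k\in\dZ}|\la f,\psi_{M^j;k}\ra|^2.
\]
Hence \eqref{ntf} and \eqref{htf} remain true when $\psi$ is replaced at each
scale $j$ by the family $\{\psi^{j,\ell}\}_\ell$.

\end{document}
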